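\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.8in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\pl}{\mathrm{pl}}
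\newcommand{\tw}{\mathrm{tw}}

\title{The Chow varieties with pure cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C_{p,d}(\PP^n)$ be the Chow variety of effective $p$-cycles of degree $d$ on $\PP^n$. Chen, Hu and Ma proved that for $d=2$ its rational cohomology is pure Tate and vanishes in odd degrees. We find all triples $(p,d,n)$ with this property. For $1\le p\le n-2$ it holds exactly when $d\le2$, or $(p,d)=(1,3)$, or $(p,d,n)=(1,4,3)$. In every other case some odd Betti number is nonzero. We also compute the Poincar\'e polynomials in the new pure cases.
\end{abstract}
\maketitle

\section{Introduction}

Write $C_{p,d}(\PP^n)$ for the Chow variety of effective $p$-cycles of degree $d$ on complex projective $n$-space. For $p=0$, $p\ge n-1$ or $d=1$ it is a symmetric product, a projective space or a Grassmannian, and it has no odd rational cohomology. Chen, Hu and Ma \cite[Thm.~2.1]{CHM} proved that the cohomology is also even and pure Tate when $d=2$.

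Chen and Hu had conjectured that all odd Betti numbers of all Chow varieties vanish \cite{CH1}. They later disproved this for $C_{1,d}(\PP^3)$ with $d\ge13$, using non-Tate classes from the universal Picard variety in genus ten \cite[Thm.~1.2]{CH2}. They left open the least degree and dimension in which odd cohomology occurs.

This paper decides the question for every $(p,d,n)$. Purity extends to cubic curves in any projective space and to quartic curves in $\PP^3$, and to no further case. In particular it already fails for cubic surfaces in $\PP^4$.

The negative results come from torus fixed loci, as used by Lawson and Yau \cite{LY} for the Euler characteristic, and from virtual Poincar\'e polynomials, which Hu \cite{Hu} computed in degree two. We count curves through their normalizations, as Bergstr\"om does in \cite{Be08}, and we use published counts of curves of small genus. For the positive results we describe equivariant cohomology by congruences along invariant curves, following the idea of Chang--Skjelbred \cite{CS} and Goresky--Kottwitz--MacPherson \cite{GKM}. Freeness of equivariant cohomology is a hypothesis in that theory; here it is the statement to be proved. For quartic curves the last step is an explicit $14\times14$ determinant over $\FF_{113}$.

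The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:prelim} contains general consequences of purity. Odd cohomology is produced in Section~\ref{sec:odd}. Sections~\ref{sec:cubic} and~\ref{sec:quartic} prove purity for cubic and quartic curves, and Section~\ref{sec:examples} gives two examples.

\subsection*{Declaration concerning AI assistance}
This text was produced by an AI model, without computer algebra. The input to each numerical calculation is given in full.

\section{Main results}\label{sec:main}

Cohomology has rational coefficients. A space is \emph{even} if its odd cohomology vanishes. We put $\Pi_r=1+q+\dots+q^r$ and write $G_{r,N}$ for the Gaussian binomial polynomial, which is zero if $r>N$.

\begin{theorem}\label{thm:main}
Let $0\le p\le n$, $d\ge1$ and $X=C_{p,d}(\PP^n)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is even.
\item[(ii)] $H^m(X)$ is pure of weight $m$ for all $m$.
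\item[(iii)] $H^{2s+1}(X)=0$ and $H^{2s}(X)\cong\Q(-s)^{\oplus b_{2s}(X)}$ for all $s$.
\item[(iv)] One of the following holds:
\[
p=0,\qquad p\ge n-1,\qquad d\le2,\qquad (p,d)=(1,3),\qquad (p,d,n)=(1,4,3).
\]
\end{enumerate}
\end{theorem}

This follows from the next two theorems and \cite{CHM}.

\begin{theorem}\label{thm:odd}
None of the varieties $C_{2,3}(\PP^4)$, $C_{2,4}(\PP^4)$, $C_{1,4}(\PP^4)$ and $C_{1,d}(\PP^3)$, $d\ge5$, is even.
\end{theorem}

\begin{theorem}\label{thm:pure}
\textup{(a)} For $n\ge3$ the variety $C_{1,3}(\PP^n)$ is even. With $G_r=G_{r,n+1}$,
\[
\begin{split}
\sum_s b_{2s}q^s={}&\frac{G_2(q)^3+3G_2(q)G_2(q^2)+2G_2(q^3)}6\\
&-q^2(1-q^3)\bigl(G_2G_3+q^3(1+q)G_3-q^3(1-q^4)G_4\bigr).
\end{split}
\]
\textup{(b)} The variety $C_{1,4}(\PP^3)$ is even, and $b_0,b_2,\dots,b_{34}$ are
\[
1,1,2,2,3,3,4,4,5,5,7,10,18,18,21,12,9,1.
\]
\end{theorem}

\section{Torus actions and cohomological preliminaries}\label{sec:prelim}

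The diagonal torus $T$ has finitely many fixed points on $X=C_{p,d}(\PP^n)$, namely the sums of coordinate $p$-planes.

\begin{proposition}\label{prop:equiv}
Conditions \textup{(i)--(iii)} are equivalent. They imply that $X^{T'}$ is even for every subtorus $T'\subset T$.
\end{proposition}
\begin{proof}
The spectral sequence $H^*(BT')\otimes H^*(X)\Rightarrow H^*_{T'}(X)$ respects mixed Hodge structures. It degenerates by parity under (i), and by weights under (ii). In either case $H_T^*(X)$ is free over $H^*(BT)$ and maps onto $H^*(X)$. By localization it embeds in $H^*_T(X^T)$, which is even and pure Tate. This gives (iii), which implies (i) and (ii). Finally $H^*_{T'}(X)$ is even, so $X^{T'}$ is even by localization.
\end{proof}

\begin{corollary}\label{cor:mono}
If $C_{p,d}(\PP^n)$ is not even, then neither $C_{p,d}(\PP^{n+1})$ nor $C_{p+1,d}(\PP^{n+1})$ is even.
\end{corollary}
\begin{proof}
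Let $\C^*$ scale the last coordinate. An invariant irreducible subvariety lies in $\PP^n$ or is a cone over a subvariety of $\PP^n$. For $r\ge1$ the fixed locus in $C_{r,d}(\PP^{n+1})$ is therefore homeomorphic to $\coprod_{a+b=d}C_{r,a}(\PP^n)\times C_{r-1,b}(\PP^n)$.
\end{proof}

\begin{lemma}\label{lem:HL}
If $X$ is even and all its irreducible components have dimension greater than $2s$, then $b_{2s}(X)\le b_{2s+2}(X)$.
\end{lemma}
\begin{proof}
The kernel of the map from $H^m(X)$ to the sum of the intersection cohomology groups of the components is $W_{m-1}H^m(X)$ \cite{Weber}. It vanishes by purity. By hard Lefschetz for intersection cohomology \cite{BBD}, multiplication by an ample class is injective on $H^{2s}(X)$.
\end{proof}

A family of $1$-cycles on a projective variety $Z$, with projective base $Y$, induces maps $H^{j+2}(Z)\to H^j(Y)$ that generalize integration over the fiber \cite{FM}. They are natural in $Y$ and additive in the family. The $(k+1)$st power of the hyperplane class thus gives a class
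\[
u_k\in H^{2k}(C_{1,d}(\PP^n)).
\]
On the Grassmannian of lines, $u_k$ is the $k$th complete symmetric function of the Chern roots of the dual tautological bundle. On sums of lines it is the sum of these classes. Applied to finite approximations of the Borel construction, the same definition gives equivariant classes $u_k$.

\begin{lemma}\label{lem:taut}
One has $b_{16}(C_{1,4}(\PP^4))\ge10$.
\end{lemma}
\begin{proof}
Give $u_k$ degree $k$, and regard $\Q[u_1,u_2,u_3]$ as a Hopf algebra with primitive generators. Its graded dual is a polynomial ring $\Q[v_1,v_2,v_3]$. The map $\Q[u_1,u_2,u_3]\to H^*(\Gr(2,5))$ is injective in degrees at most two and does not kill $u_3$. After a change of $v_3$ by a decomposable element, the image of its dual therefore contains $1,v_1,v_1^2,v_2,v_3$. Each of the ten monomials of degree eight in the $v_i$ is a product of four of these elements. Dually, the degree eight part of $\Q[u_1,u_2,u_3]$ injects into $H^{16}(\Gr(2,5)^4)$. This map factors through the cohomology of the Chow variety.
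\end{proof}

\section{Virtual polynomials and odd cohomology}\label{sec:odd}

\subsection{The recursion}
We count points over $\FF_q$ in sufficiently large characteristic, where the geometric descriptions below remain valid by spreading out. Let $F_d(q)$ count the points of $C_{p,d}(\PP^n)$, and let $I_d(q)$ count the geometrically integral subvarieties among them. Unique decomposition of cycles gives $\sum_dF_dz^d=\exp\sum_{e,k}I_e(q^k)z^{ek}/k$. Equivalently,
\begin{equation}\label{eq:rec}
dF_d=\sum_{k=1}^dF_{d-k}\sum_{e\mid k}e\,I_e(q^{k/e}),\qquad F_0=1.
\end{equation}
All point counts of varieties below are rational functions of $q$, hence polynomials. By Katz's theorem \cite{Katz} they equal the Hodge--Deligne polynomials. So if $C_{p,d}(\PP^n)$ is even, then $F_d=\sum_sb_{2s}q^s$.

For hypersurfaces $F_d$ counts a projective space, and \eqref{eq:rec} determines $I_d$. For plane curves one obtains
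\begin{equation}\label{eq:plane}
\begin{gathered}
I_2=-q^2(1-q^3),\qquad I_3=-q^5(1+q)(1-q^3),\\
I_4=q^6(1+q)(1-q^3)(1-q^2-q^4),\qquad I_5=-q^7+O(q^8),\qquad I_6=O(q^8).
\end{gathered}
\end{equation}
For surfaces in $\PP^3$, modulo $q^{10}$,
\begin{equation}\label{eq:surf}
\begin{gathered}
I_2\equiv-q^2-q^3-q^4+q^7+q^8+q^9,\qquad I_3\equiv q^4+q^5-q^7-2q^8-3q^9,\\
I_4\equiv-q^5-q^6-q^7+q^8+3q^9.
\end{gathered}
\end{equation}

\subsection{Curves and surfaces of small degree}
Let $N_{r,d}$ count nondegenerate geometrically integral curves of degree $d$ in $\PP^r$.

We use the following published counts, in which objects are weighted by the inverse order of their automorphism groups. Write $\#C=1+q-a$, and let $J$ be the Jacobian of $C$.
\begin{itemize}
\item For elliptic curves, $\sum1=q$ and $\sum a^2=q^2-1$. In genus two, $\sum a^2=q^4-1$ and $\sum\#J=q^5+q^4+q^3-1$. The hyperelliptic loci in $\cM_4$ and $\cM_{4,1}$ have $q^7$ and $(1+q)q^7$ points \cite{Be09}.
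\item $\#\cM_{3,1}=(1+q)(q^6+q^5+1)$ \cite{Be08,BT}.
\item $\#\cM_4=q^9+q^8+q^7-q^6$ and $\#\cM_{4,1}=q^{10}+2q^9+2q^8-q^7-q^6-q^2$ \cite{BT,BFP}.
\item There are $q^{11}+q^{10}-q^8+1$ trigonal curves of genus five \cite{Wennink}.
\item The moduli space of smooth plane quintics is rationally acyclic \cite{Gorinov,PS}, so it has $q^{12}$ points.
\end{itemize}

\begin{lemma}\label{lem:curves}
One has $N_{3,3}=q^5(1-q^3)(1-q^4)$, $N_{3,4}=(q^3+2q^4)N_{3,3}$, and
\[
N_{4,4}=O(q^9),\qquad N_{3,5}=q^6+O(q^8),\qquad N_{3,6}=-q^7+O(q^8).
\]
\end{lemma}
\begin{proof}
Rational normal curves give $N_{r,r}=\#\PGL_{r+1}/\#\PGL_2$. Let $\nu_g(r,d)$ be the weighted number of smooth curves of genus $g$ with a base point free $g^r_d$. Then $\#\PGL_{r+1}\cdot\nu_g(r,d)$ counts nondegenerate maps to $\PP^r$. For $(r,d)=(3,4),(3,5),(2,5)$ all these maps are birational onto their images. M\"obius inversion over base divisors gives
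\begin{align*}
\nu_0(r,d)&=\bigl(G_{r+1,d+1}-(1+q)G_{r+1,d}+qG_{r+1,d-1}\bigr)/(q^3-q),\\
\nu_1(r,d)&=qG_{r+1,d}-q(1+q)G_{r+1,d-1}+(q^2-1)G_{r+1,d-2}\qquad(d\le r+3).
\end{align*}
Here and in genus two, terms odd in $a$ cancel under quadratic twist. These two formulas give $N_{3,4}$.

In genus two, $\nu_2(3,5)=\sum\#J$. For $r=2,3$,
\[
\nu_2(r,r+3)=\sum\#J\cdot(\Pi_{r+1}-\#C)\equiv-(1+q)\sum a^2\pmod{q^2}.
\]
In genus three put $j=\sum\#J$. Every line bundle of degree six is base point free, and in degree five the exceptions are the bundles $K_C(x)$. Hence $\nu_3(3,6)=j$ and $\nu_3(2,5)=j-\#\cM_{3,1}$.

For $g=4,5,6$, the number $\nu_g(2,5)$ counts pointed nonhyperelliptic curves, trigonal curves and smooth plane quintics, respectively. A birational $g^3_6$ has $g\le4$, and for $g=4$ it is the canonical series of a nonhyperelliptic curve. We count only these curves in $\nu_4(3,6)$. Modulo $q^2$ the values are
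\[
\begin{array}{c|ccccccc}
g&0&1&2&3&4&5&6\\\hline
\nu_g(3,5)&0&0&-1&&&&\\
\nu_g(2,5)&0&-1&1+q&j-1-q&0&1&0\\
\nu_g(3,6)&0&-1&1+q&j&0&&
\end{array}
\]
Since $\#\PGL_4=-q^6+O(q^8)$, the first row gives $N_{3,5}$. The second row sums to $N_{2,5}/\#\PGL_3$, which is $O(q^4)$ by \eqref{eq:plane}. This identity shows that $j$ is a rational function of $q$ with $j=O(q^2)$. So the third row sums to $q$.

It remains to remove the double covers of twisted cubics with $g\le3$. Counting branch divisors gives $\bigl(q^2+\sum_{g=1}^3(q^{2g+2}-q^{2g})\bigr)N_{3,3}=q^8N_{3,3}$ of them, which does not affect the result.
\end{proof}

\begin{lemma}\label{lem:surfaces}
The numbers of nondegenerate geometrically integral cubic and quartic surfaces in $\PP^4$ are, respectively,
\[
\Pi_4N_{3,3}+q^7\Pi_2(1-q^4)(1-q^5)\qquad\text{and}\qquad-q^7-q^8-q^9+O(q^{10}).
\]
\end{lemma}
\begin{proof}
The cubics are the cones over twisted cubics and the smooth scrolls \cite{EH}. The scrolls form one orbit, with connected stabilizer of order $q^3(q-1)(q^2-1)$.

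The general hyperplane section of a quartic has geometric genus zero or one. In genus zero, the normalization $\Sigma$ has $H^1(\mathcal O_\Sigma)=0$ and $h^0(\mathcal O_\Sigma(1))=6$. Thus $\Sigma\subset\PP^5$ has minimal degree, and the quartic is its projection from an external point. Each type of $\Sigma$ has connected automorphism group and contributes $\#\PGL_5\cdot(\Pi_5-\#\Sigma)/\#\operatorname{Aut}\Sigma$:
\[
\begin{array}{c|c|c|c}
\Sigma&\#\Sigma&\#\operatorname{Aut}\Sigma&\text{contribution mod }q^{10}\\\hline
\text{Veronese}&\Pi_2&q^3(q^2-1)(q^3-1)&0\\
S(2,2)&(1+q)^2&q^2(q^2-1)^2&-q^9\\
S(1,3)&(1+q)^2&q^4(q-1)(q^2-1)&-q^7-q^8\\
S(0,4)&\Pi_2&q^6(q-1)(q^2-1)&q^7+2q^8+3q^9
\end{array}
\]

In genus one the section is smooth and linearly normal. Its two quadrics lift, so the surface is a normal complete intersection. The cones contribute $q\,\Pi_4\,\#\PGL_4=-q^7-q^8+O(q^{10})$. The other surfaces correspond to the pencils of quadrics with nonzero discriminant whose Segre symbol at each root is $(a)$ or $(a,1)$ \cite[\S8.6]{Dolgachev}.

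A pair of quadratic forms spanning such a pencil splits orthogonally according to the roots. The automorphism group of a summand is finite for $(a)$ and is $\mathrm O_2$ for $(1,1)$. For $(a,1)$ with $a\ge2$ its identity component is $\mathbb G_a$. The weighted numbers of $\FF_q$-forms are therefore $1$, $\alpha=q/(q^2-1)$ and $1/q$. With $x$ recording dimension, the local generating series is
\[
\frac{1+\alpha x^2+\beta x^3}{1-x},\qquad\beta=\frac1q-\alpha.
\]
In the product of these series over the closed points of $\PP^1$, the coefficient of $x^5$ is
\[
\Pi_5+(1+q)\Pi_2\beta+O(q)=q^{-1}+3+O(q).
\]
Multiplication by $\#\GL_5/\#\GL_2$ gives $-q^8-3q^9+O(q^{10})$. Adding the three contributions proves the lemma.
\end{proof}

We now sum over linear spans, using \eqref{eq:plane}, \eqref{eq:surf} and the two lemmas, and then apply \eqref{eq:rec}. The coefficients of $q^s$ are as follows; blank entries are not needed.
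\begin{equation}\label{eq:table}
\begin{array}{cc|rrrrrrrrrr}
(p,n)&s&0&1&2&3&4&5&6&7&8&9\\\hline
(1,3)&I_1&1&1&2&1&1&0&0&0\\
&I_2&0&0&-1&-1&-1&0&1&1\\
&I_3&0&0&0&0&0&0&-2&-2\\
&I_4&0&0&0&0&0&0&1&2\\
&I_5&0&0&0&0&0&0&1&-1\\
&I_6&0&0&0&0&0&0&0&-1\\
&F_5,F_6&1&1&2&2&3&3&\mathbf5&\mathbf4\\\hline
(1,4)&I_1&1&1&2&2&2&1&1&0&0\\
&I_2&0&0&-1&-1&-2&-1&-1&1&1\\
&I_3&0&0&0&0&0&0&-1&-2&-3\\
&I_4&0&0&0&0&0&0&1&2&3\\
&F_4&1&1&2&3&4&5&7&8&\mathbf9\\\hline
(2,4)&I_1&1&1&2&2&2&1&1&0&0&0\\
&I_2&0&0&-1&-2&-3&-3&-3&-1&1&3\\
&I_3&0&0&0&0&1&3&3&3&0&-5\\
&I_4&0&0&0&0&0&-1&-2&-4&-3&0\\
&F_3&1&1&2&2&3&3&\mathbf4&\mathbf3&5&6\\
&F_4&1&1&2&2&3&3&4&4&\mathbf6&\mathbf5
\end{array}
\end{equation}

\subsection{A loop of invariant space curves}

\begin{proposition}\label{prop:loop}
Let $\C^*$ act on $\PP^3$ with weights $0,2,3,6$. For $d\ge7$, the fixed locus in $C_{1,d}(\PP^3)$ has a connected component with $b_1=1$.
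\end{proposition}
\begin{proof}
An invariant irreducible curve is an orbit closure. Let $\Sigma$ be the set of weights of its nonzero coordinates, and let $g$ be the greatest common divisor of their differences. Let $\kappa\in\mathbb Z^3$ list the values of the function $(12/g)\mathbf 1_{[\min\Sigma,\max\Sigma]}$ on the intervals $(0,2)$, $(2,3)$, $(3,6)$. Extend $\kappa$ additively to cycles. By localization, $\kappa$ records the equivariant fundamental class of the cycle, so it is locally constant on the fixed locus.

Write cycles multiplicatively, and name the coordinate lines as follows:
\[
\begin{array}{c|cccccc}
&a&b&c&x&y&z\\\hline
\Sigma&0,2&2,3&3,6&0,3&2,6&0,6\\
\kappa&(6,0,0)&(0,12,0)&(0,0,4)&(4,4,0)&(0,3,3)&(2,2,2)
\end{array}
\]
The curves with $|\Sigma|=3$ form four pencils. These join $x^3$ to $a^2b$, $y^4$ to $bc^3$, $z^3$ to $ay^2$, and $z^2$ to $cx$. A curve with $|\Sigma|=4$ degenerates to $z^6$.

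Put $k=d-7$, and let $Y$ be the locus $\kappa=(12,18+12k,14)$. A monomial $a^\alpha b^\beta c^\gamma x^\xi y^\eta z^\zeta$ lies in $Y$ exactly when
\[
3\alpha+2\xi+\zeta=6,\qquad4\beta+\eta=2+2\alpha+4k,\qquad4\gamma+3\eta+2\zeta=14.
\]
The solutions, all of degree $d$, are $b^k$ times
\[
xy^2z^4,\quad axy^4z,\quad abc^3xz,\quad abc^2z^3,\quad a^2bc^2y^2,\quad c^2x^3y^2,\quad cx^2y^2z^2.
\]
Given a cycle in $Y$, degenerate each nonlinear component to the multiple line in its family. The result is on this list. Hence no component has $|\Sigma|=4$, and two nonlinear components occur only in $b^kxy^2$ times a pair of conics. Such cycles fill a copy of $\SP^2\PP^1=\PP^2$, which contains the first, sixth and seventh monomials. The rest of $Y$ is a chain of five copies of $\PP^1$ joining the first six monomials in order. The chain meets $\PP^2$ only at its two ends, so $b_1(Y)=1$.
\end{proof}

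\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $C_{1,d}(\PP^3)$ with $d\ge7$, use Propositions~\ref{prop:equiv} and~\ref{prop:loop}. If $C_{1,4}(\PP^4)$ were even, \eqref{eq:table} would give $b_{16}=9$, contrary to Lemma~\ref{lem:taut}.

The normalization map of an integral curve of degree $e$ in $\PP^3$ deforms in a family of dimension at least $4e$. So all components of $C_{1,d}(\PP^3)$ have dimension at least $4d$. By the description in Lemma~\ref{lem:surfaces}, an integral surface of degree $e\le4$ in $\PP^4$ moves in a family of dimension at least $5e$. So all components of $C_{2,d}(\PP^4)$, $d\le4$, have dimension at least $5d$. In the four remaining cases, the bold pairs in \eqref{eq:table} now contradict Lemma~\ref{lem:HL}.
\end{proof}

\section{Connecting homomorphisms and cubic curves}\label{sec:cubic}

Let $N=n+1\ge4$ and $G=\Gr(2,N)$. Write $\cH$ and $\cH_c$ for $\GL_N$-equivariant cohomology and its version with compact supports. Let $S=\cH(\mathrm{pt})=\Q[c_1,\dots,c_N]$ and $\chi(\xi)=\xi^N+c_1\xi^{N-1}+\dots+c_N$. The roots of $\chi$ correspond to the coordinates.

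Write the two Chern roots of a line as $m\pm s$. We put $\sigma=s^2$ and denote the line by $L=(m,\sigma)$. A class in $\cH(\SP^dG)$ is represented by a symmetric polynomial $f(L_1,\dots,L_d)$ over $S$. For example,
\[
u_1=\sum2m_i,\qquad u_2=\sum(3m_i^2+\sigma_i).
\]

\subsection{The strata}

\begin{lemma}\label{lem:thom}
Let $\PGL_k$ act on a connected smooth variety $Z$. Suppose that a point has reductive stabilizer $H$ and that $H^*_{\PGL_k}(Z)\to H^*(BH)$ is an isomorphism. Then
\[
H^*_{c,\PGL_k}(Z)\cong H^{*-r}(BH;\mathrm{or}),\qquad r=2\dim Z-\dim(\PGL_k/H),
\]
where $\mathrm{or}$ is the orientation character of the compact form of $\PGL_k/H$.
\end{lemma}
\begin{proof}
The compact form is a submanifold of $Z$ of real codimension $r$. Its inclusion induces an isomorphism in equivariant cohomology. Since the group is connected, it does so in ordinary cohomology too. By Poincar\'e duality the Gysin map is an isomorphism, and hence it is one equivariantly.
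\end{proof}

The lemma applies to the homogeneous spaces of smooth plane conics ($r=5$) and twisted cubics ($r=12$). It also applies to integral plane cubics ($r=11$), as follows. Smooth cubics have finite stabilizers and quotient $\mathbb A^1$. Nodal cubics form one orbit with finite stabilizer. Cuspidal cubics form one orbit, of codimension two, with stabilizer $\C^*$. The equivariant Poincar\'e series is thus $1+q+q^2/(1-q)=1/(1-q)$. The hyperplane class is nonzero on $B\C^*$, so restriction is an isomorphism.

Let $Z_\co,Z_\pl,Z_\tw$ be the spaces of such curves in $\PP^n$. They are bundles over Grassmannians. Hence $\cH_c(Z_\bullet)$ is free of rank one over $R_\bullet=\cH(Z_\bullet)$, on a class $\theta_\bullet$ of degree $5$, $11$ or $12$. The ring $R_\bullet$ is obtained from $S$ by adjoining two variables and requiring $\chi$ to be divisible by the polynomial with the following roots, where $\tau=t^2$:
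\[
\begin{array}{c|c|c}
&\text{variables}&\text{roots}\\\hline
R_\co&m,\sigma&m-s,\ m,\ m+s\\
R_\pl&m,t&m-3t,\ m-t,\ m+3t\\
R_\tw&m,\tau&m\pm t,\ m\pm3t
\end{array}
\]
These are polynomial rings, finite over $S$, of dimensions $N-1$, $N-1$, $N-2$. Their projective dimensions over $S$ are therefore $1,1,2$.

Filter $X=C_{1,3}(\PP^n)$ by the closed subsets
\[
X_0=\SP^3G,\quad X_1=X_0\sqcup(Z_\co\times G),\quad X_2=X_1\sqcup Z_\pl,\quad X=X_2\sqcup Z_\tw.
\]
For a symmetric polynomial $f$ define
\begin{align*}
\partial_2f&=f(L,L,L')-f(L_+,L_-,L'),\qquad L=(m,\sigma),\quad L_\pm=(m\pm s/2,\sigma/4),\\
\partial_3f&=f(M,M,M)-f(M_1,M_2,M_2),
\end{align*}
where $M=(m,9\tau)$, $M_1=(m-2t,\tau)$ and $M_2=(m+t,4\tau)$. We also use $\partial_2$ with any number of further lines $L'$.

\begin{lemma}\label{lem:connecting}
Up to nonzero constants, the connecting homomorphisms of $(X_1,X_0)$ and $(X_2,X_1)$ are $f\mapsto(\partial_2f/\sigma)\theta_\co$ and $f\mapsto(\partial_3f/t^5)\theta_\pl$.
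\end{lemma}
\begin{proof}
In a coordinate plane take the pencil spanned by $x_1^2$ and $x_0x_2$, or by $x_1^3$ and $x_0^2x_2$. Let $T'\subset T$ be the largest subtorus fixing it pointwise. The pencil meets the stratum in $\C^*$, and $R_\bullet$ embeds in $H^*(BT')$. The class $\theta_\bullet$ comes from $\PGL_3$, in which $T'$ has one-dimensional image. So it restricts to $\lambda\sigma$, respectively $\lambda t^5$, in $H^1_c(\C^*)\otimes H^*(BT')$, with $\lambda\in\Q$.

The connecting map of $(\PP^1,\{0,\infty\})$ takes the difference of the two values, which is $\partial_2f$ or $\partial_3f$. Naturality gives the formulas if $\lambda\ne0$. If $\lambda$ were zero, the difference would vanish on all classes, and the next two lemmas exclude this.
\end{proof}

\subsection{Two algebraic lemmas}

\begin{lemma}\label{lem:conic}
The map $\partial_2$ sends the symmetric polynomials in three lines over $\Q$ onto $\sigma\,\Q[m,\sigma,m',\sigma']$.
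\end{lemma}
\begin{proof}
Regard $L=(m,\sigma)$ as a vector, and let $C=(2L+L')/3$. If $\phi$ is a form of ordinary degree $k$, then
\[
2\phi(L-C)+\phi(L'-C)=3^{-k}\bigl(2+(-2)^k\bigr)\phi(L-L').
\]
Hence a polynomial in $C$ and $L-L'$ with no terms linear in $L-L'$ has the form $f(L,L,L')$. The condition says that $\partial_m-2\partial_{m'}$ and $\partial_\sigma-2\partial_{\sigma'}$ kill the polynomial on the diagonal $L=L'$.

Let $g$ be homogeneous, divisible by $\sigma$, and homogeneous of degree $k$ in $(\sigma,\sigma')$. Choose $g_1$ with $g_1-g_1|_{\sigma\mapsto\sigma/4}=g$. We may add to $g_1$ any expression $(m-m')\alpha(m,\sigma')+\beta(m,\sigma')$. This changes the two derivatives on the diagonal by $3\alpha+\partial_m\beta$ and $-2\partial_{\sigma'}\beta$, so we can make both vanish. Then $g_1=f(L,L,L')$, where $f$ has degree $k$ in the $\sigma_i$. All terms of $\partial_2f-g$ have degree greater than $k$ in $(\sigma,\sigma')$. Descending induction on $k$, in a fixed total degree, completes the proof.
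\end{proof}

Put $A=S[m,\tau]$ and define $\alpha,\beta,\gamma,\delta\in A$ by
\[
\chi(m+\xi)\equiv\alpha+\beta\xi+\gamma\xi^2+\delta\xi^3\pmod{(\xi^2-\tau)(\xi^2-9\tau)}.
\]
Then $R_\tw=A/\mathfrak p$ with $\mathfrak p=(\alpha,\beta,\gamma,\delta)$. In $R_\pl=A+At$ the remainder equals $\delta(\xi+t)(\xi^2-9\tau)$. Thus
\begin{equation}\label{eq:abc}
\gamma=t\delta,\qquad\beta=-9\tau\delta,\qquad\alpha=-9t\tau\delta\qquad\text{in }R_\pl.
\end{equation}

\begin{lemma}\label{lem:two}
There are $f,f'\in\cH(X_0)$, killed by $\partial_2$, such that $\partial_3f=\frac{64}3t^6$ and $\partial_3f'\equiv64t^5\delta\pmod{t^6R_\pl}$.
\end{lemma}
\begin{proof}
Let $e_k=\sum\sigma_i^k$, $w=u_2-u_1^2/4$, and $D=\det(1,m_i,2m_i^2+\sigma_i)_{i=1,2,3}$. The class $w$ has the same value at the two ends of either pencil. The determinant $D$ vanishes when two lines coincide, and $D^2=\sigma(w-11\sigma/4)^2$ at $(L_+,L_-,L')$. Also $\partial_2e_k=2(1-4^{-k})\sigma^k$. Therefore $\partial_2$ kills
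\[
f=D^2+\tfrac23w^2e_1-\tfrac{44}{15}we_2+\tfrac{242}{63}e_3.
\]
On the cubic pencil $w=27\tau$, and $\partial_3$ sends $e_1,e_2,e_3$ to $18\tau$, $210\tau^2$, $2058\tau^3$. This gives $\partial_3f=\frac{64}3\tau^3$.

The divided difference $\chi[m-s,m,m+s]$ vanishes in $R_\co$. Modulo $\sigma$ it equals $h(m)=\chi''(m)/2$. By triangularity in powers of $\sigma$, there is $g\in S[m,\sigma]$ with
\[
2g(L)-g(L_+)-g(L_-)=\sigma^2\chi[m-s,m,m+s],\qquad g\equiv\tfrac8{15}\sigma^2h(m)\pmod{\sigma^3}.
\]
Put $f'=\sum g(L_i)$. Then $\partial_2f'=0$. Modulo $\tau$ we have $h\equiv\gamma$ and $h'\equiv3\delta$. Hence, modulo $t^6$,
\[
\partial_3f'\equiv\tfrac8{15}t^4\bigl(243h(m)-h(m-2t)-32h(m+t)\bigr)\equiv t^4(112\gamma-48t\delta)=64t^5\delta.\qedhere
\]
\end{proof}

\subsection{Purity in degree three}
We shall use the following observation three times. Consider a monomial curve with four exponents, and let $T'\subset T$ be its connected stabilizer. The normalization of its $T$-orbit closure in the Chow variety is a projective toric surface, on which $T'$ acts trivially. The boundary is a quadrilateral, whose edges arise by letting one of the two middle coordinates tend to $0$ or $\infty$ \cite{KSZ}. Since the surface has $H^1=0$,
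\begin{equation}\label{eq:loop}
\text{an odd class defined on the surface integrates to zero around the quadrilateral.}
\end{equation}
The integral takes values in $H^*(BT')$.

\begin{proof}[Proof of Theorem~\ref{thm:pure}\textup{(a)}]
By Lemmas~\ref{lem:connecting} and~\ref{lem:conic}, the sequence
\[
0\to\cH(X_1)\to\cH(X_0)\to R_\co\otimes_S\cH(G)\to0
\]
is exact, up to a shift of the last term. That term has projective dimension one, so $\cH(X_1)$ is even and free over $S$.

Let $J\theta_\pl$ be the image of $\cH(X_1)$ in $\cH_c(Z_\pl)$, so that $\cH^\odd(X_2)=R_\pl/J$. On $Z_\pl$ and $Z_\tw$ we have $u_1=6m$ and $u_2=9m^2+27\tau$. Thus $A=S[u_1,u_2]$ acts, and the connecting maps are $A$-linear. Lemma~\ref{lem:two} gives $At\subset J$, so $R_\pl/J=A/\mathfrak a$ for an ideal $\mathfrak a$.

The quadrilateral of the twisted cubic has two edges in $X_1$ and two cuspidal edges. Orient the latter away from the triple line. Then $\theta_\pl$ restricts to positive multiples of $\lambda t^5$ and $\lambda(-t)^5$ on them. The loop traverses these edges in opposite senses, so the integral is nonzero. By \eqref{eq:loop}, $\theta_\pl$ does not extend to $X$. It therefore maps to a nonzero multiple of $\theta_\tw$. Hence $\mathfrak a\subset\mathfrak p$, and the connecting map is the surjection $A/\mathfrak a\to A/\mathfrak p$, up to a constant.

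By \eqref{eq:abc} and Lemma~\ref{lem:two}, the elements $\alpha,\beta,\gamma,\delta$ lie in $J+tR_\pl$. So $\mathfrak p\subset\mathfrak a+\tau A$. Since $\mathfrak p$ is prime and $\tau\notin\mathfrak p$, this gives $\mathfrak p=\mathfrak a+\tau\mathfrak p$. Nakayama's lemma yields $\mathfrak a=\mathfrak p$. Thus $\cH(X)$ is even, and there are exact sequences
\begin{equation}\label{eq:J}
0\to\cH(X)\to\cH(X_1)\to J\to0,\qquad0\to J\to R_\pl\to R_\tw\to0.
\end{equation}
By the second, $J$ has projective dimension at most one. By the first, $\cH(X)$ is free. Therefore $H^*(X)=\cH(X)\otimes_S\Q$ is even. The Poincar\'e polynomial is $F_3$, which is given by \eqref{eq:rec}, \eqref{eq:plane} and Lemma~\ref{lem:curves}.
\end{proof}

\section{Quartic space curves}\label{sec:quartic}

Now let $X=C_{1,4}(\PP^3)$. We use $\mathrm{SL}_4$ in place of $\GL_4$, so $c_1=0$ and $S=\Q[c_2,c_3,c_4]$. For $j\le2$, let $Y_j\subset X$ consist of the sums of lines and at most $j$ smooth conics. We show that $\cH^\ev(X)$ embeds in the free module $\cH(Y_2)$, and then bound the image from above.

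\subsection{Lines and conics}

\begin{lemma}\label{lem:Y2}
The space $Y_2$ is even. So is its analogue for quartics in $\PP^2$.
\end{lemma}
\begin{proof}
Consider the homology spectral sequence of the filtration by the $Y_j$. Its first page is the part of cycle degree four in the free graded commutative algebra on $H_*(G)\oplus H_*^{\mathrm{BM}}(Z_\co)$. The differential is the derivation induced by the boundary map. Since $R_\co$ has projective dimension one,
\[
H_c^\odd(Z_\co)\cong R_\co\otimes_S\Q=\Q[m,\sigma]/(\sigma+6m^2,m^3).
\]
So the first page is a Koszul complex on three quadrics. Write a general element of $H^*(G)$ as $z=x_0+x_1m+x_2m^2+y\sigma+x_3m^3+x_4m^4$. The quadrics are the coefficients of $1,m,m^2$ in $\partial_2(z\otimes z)/\sigma$. Up to scalars they are
\begin{gather*}
x_1^2+2x_0(3y-x_2),\qquad x_1(3y+x_2)-3x_0x_3,\\
7x_2^2+18x_2y-45y^2-6x_1x_3-18x_0x_4.
\end{gather*}
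Their zero locus has codimension three, both for $x_0\neq0$ and for $x_0=0$. They form a regular sequence, so the second page is even. In $\PP^2$ there is a single quadric, and it is nonzero.
\end{proof}

As in Proposition~\ref{prop:equiv}, it follows that $\cH(Y_2)$ is pure Tate, is free over $S$, and embeds in $\cH(Y_0)$.

\begin{lemma}\label{lem:extend}
Let $g\in\cH(G)$. If $\partial_2(g\otimes1+1\otimes g)=0$, then $\sum_ig(L_i)$ extends to $Y_2$. If $\partial_2(g\otimes g)=0$, then $\prod_ig(L_i)$ extends to $Y_2$. The same holds for quartics in the universal plane over $\Gr(3,4)$.
\end{lemma}
\begin{proof}
The formula of Lemma~\ref{lem:connecting} extends the class to $Y_1$. It also extends the two-line class to $Q=C_{1,2}(\PP^3)$, and taking the sum or product gives a class on $\SP^2Q$. The map $\SP^2Q\to Y_2$ is a homeomorphism over $Y_2\setminus Y_1$. Let $W$ be the preimage of $Y_1$. Our two classes on $W$ agree on $\SP^2(\SP^2G)$. The complement $Z_\co\times\SP^2G$ has $\cH_c^\ev=0$, so they agree on $W$. Hence the obstruction to extension over $Y_2$ vanishes. The planar case is identical.
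\end{proof}

We construct five classes on $Y_2$. On $\Gr(3,4)$, let $w_0,w_1,w_2$ be the roots of the plane and let $w_3$ be the remaining root. Put
\[
\Delta=\prod_{i<j\le2}(w_j-w_i),\qquad e=\prod_{i\le2}(w_0+w_1+w_2-3w_i)=20w_3^3+18c_2w_3+27c_3.
\]
Multiplication by the Vandermonde determinant identifies $\cH(\Gr(k,4))$ with $\bigwedge^k_S(S[\xi]/\chi)$. Wedge product with $1$ makes these modules an exact complex, and its last map is integration over $\Gr(3,4)$. So if $\int e\psi=0$, there is $g\in\cH(G)$ with
\begin{equation}\label{eq:cochain}
(w_1-w_0)g_{01}+(w_2-w_1)g_{12}-(w_2-w_0)g_{02}=\Delta e\psi/120.
\end{equation}
Here $g_{ij}$ is the value of $g$ on the line $L_{ij}$ with roots $w_i,w_j$. Since $e$ vanishes in $R_\co$, Lemma~\ref{lem:extend} applies to $\sum g(L_i)$. For lines in the universal plane the complex is one step shorter, and \eqref{eq:cochain} is solvable with $\psi=1$.

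Up to a common sign, the integrals of $w_3^3,w_3^4,w_3^5,w_3^6$ are $1,0,-c_2,-c_3$. We may therefore take
\[
\psi_1=w_3,\qquad\psi_2=w_3^2+c_2/10,\qquad\psi_3=20w_3^3-7c_3.
\]
This gives classes $g_1,g_2,g_3\in\cH(Y_2)$ of polynomial degrees $6,7,8$.

Next extend scalars to $\Q(\sqrt{11})$, let $\rho_\pm$ be the roots of $7\rho^2+18\rho-45$, and put
\[
z_\pm=4(\rho_\pm m^2+\sigma)+(\rho_\pm+5)c_2/2.
\]
In $R_\co$ one has $c_2=-6m^2-\sigma$, and substitution gives $z_\pm(L)^2=z_\pm(L_+)z_\pm(L_-)$. This gives classes $\varphi_\pm=\prod_iz_\pm(L_i)\in\cH(Y_2)$ of polynomial degree $8$.

\subsection{Absence of even torsion}
Let $Z_{\mathrm{el}}$ and $Z_{\mathrm{ra}}$ be the spaces of nondegenerate integral quartics of arithmetic genus one and zero. Both are smooth of dimension $16$.

The argument for plane cubics applies to $Z_{\mathrm{el}}$. The cuspidal curve has exponents $0,1,2,4$, and $u_1$ is nonzero on its stabilizer. By Lemma~\ref{lem:thom}, $\cH_c(Z_{\mathrm{el}})$ is free over $\Q[u_1]$ on a class of degree $18$.

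The curves in $Z_{\mathrm{ra}}$ are projections of the rational normal quartic. They are classified by binary quartics with nonzero cubic invariant, modulo $\PGL_2$. Forms with distinct roots have finite stabilizers and quotient $\C^*$. The resulting degree one class has nonzero residue along the orbit with one double root. The remaining orbit has codimension two and stabilizer $\mathrm O_2$; it gives the curve with exponents $0,1,3,4$. So $\cH(Z_{\mathrm{ra}})$ has Poincar\'e series $1/(1-q^2)$, and it restricts isomorphically to $H^*(B\mathrm O_2)=\Q[c_2]$. The orientation character is nontrivial. By Lemma~\ref{lem:thom}, $\cH_c(Z_{\mathrm{ra}})$ is free over $\Q[c_2]$ on a class of degree $20$.

\begin{proposition}\label{prop:inj}
The restriction $\cH^\ev(X)\to\cH(Y_2)$ is injective.
\end{proposition}
\begin{proof}
By localization it suffices to show that $\cH^\ev(X)$ is torsion free. This holds for $Y_3=Y_2\sqcup(Z_\pl\times G)$, since the new stratum has only odd $\cH_c$.

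Let $P\to\Gr(3,4)$ be the projective bundle of plane quartics. Let $P_2\subset P_3\subset P$ be the preimages of $Y_2\subset Y_3$, and put $Y_4=Y_3\cup_{P_3}P\subset X$. By Lemma~\ref{lem:Y2}, $\cH^\odd(P_3)$ is a quotient of $\cH_c(P_3\setminus P_2)$. The latter is a quotient of $\cH_c(Z_\pl\times G)$, because $H^*(G)$ maps onto the cohomology of the space of lines in a plane. So $\cH^\odd(Y_3)\to\cH^\odd(P_3)$ is surjective. By Mayer--Vietoris, $\cH^\ev(Y_4)$ embeds in $\cH^\ev(Y_3)\oplus\cH(P)$ and is torsion free.

We obtain $X$ from $Y_4$ by attaching $Z_\tw\times G$, $Z_{\mathrm{el}}$ and $Z_{\mathrm{ra}}$ in this order. For each of these strata, $\cH_c$ is even and cyclic over $S[u_1,u_2]$. It suffices to show that each generator is in the image of the connecting map, for then $\cH^\ev(X)$ embeds in $\cH^\ev(Y_4)$.

\emph{The stratum $Z_\tw\times G$.} The planar solution of \eqref{eq:cochain} with $\psi=1$ gives a class on $P_2$ whose cubic difference is a nonzero multiple of $t^5$. So the class $\theta_\pl\otimes1$ on $Y_3$ vanishes on $P_3$, and it extends to $Y_4$. By Section~\ref{sec:cubic} it maps to a nonzero multiple of $\theta_\tw\otimes1$.

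\emph{The stratum $Z_{\mathrm{el}}$.} By \eqref{eq:J}, the module $\cH_c((Z_\pl\cup Z_\tw)\times G)$ equals $J\theta_\pl\otimes_S\cH(G)$. Here $\delta=4m$, so $mR_\pl\subset J$. Let $\varpi=(w_3-v)(w_3-v')$, where $v,v'$ are the two roots not belonging to the extra line. This class vanishes where the line lies in the plane of the cubic. Hence $m\varpi\theta_\pl$ and $tm\varpi\theta_\pl$ lift to classes with compact support away from the planar cycles. Extension by zero gives classes $\eta,\eta'$ of degrees $17,19$ on $Y_4\sqcup(Z_\tw\times G)$.

In the quadrilateral for $0,1,2,4$, exactly one edge lies outside $Y_2$ and the planar cycles. It consists of the cubic with exponents $1,2,4$ and the line with exponents $0,1$. Both $m$ and $\varpi$ are nonzero there. By \eqref{eq:loop}, $\eta$ maps to a generator of $\cH_c(Z_{\mathrm{el}})$.

\emph{The stratum $Z_{\mathrm{ra}}$.} For some $\mu\in\Q$, the class $\eta'-\mu u_1\eta$ extends over $Z_{\mathrm{el}}$. In the quadrilateral for $0,1,3,4$ we have $u_1=0$. Two edges are planar, and the other two are mirror images, each a cubic plus a line with $tm\varpi\ne0$. Oriented away from their triple lines, they are traversed in opposite senses. The values of $\eta'$ on them have opposite signs, being of polynomial degree nine. So the integral is nonzero, and this class maps to a generator of $\cH_c(Z_{\mathrm{ra}})$.
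\end{proof}

\subsection{The Hilbert series comparison}
For $k=3,4$, specialize the roots to
\begin{equation}\label{eq:roots}
(w_0,w_1,w_2,w_3)=(a,\ a+h,\ a+kh,\ -3a-(k+1)h).
\end{equation}
The corresponding subtorus fixes a pencil joining $kL_{02}$ to $L_{01}+(k-1)L_{12}$. For $k=3$ add any one of the six coordinate lines. This gives seven pencils of quartics. Taking the difference of the values at the two ends defines an $S[u_1,u_2]$-linear map
\[
\partial:\cH(Y_2)\longrightarrow\Q[a,h]^{\oplus7}
\]
that kills $\cH^\ev(X)$. For $h=1$, equation \eqref{eq:cochain} gives $\partial g_i=\varepsilon\psi_i$, where $\varepsilon=1$ for $k=3$ and $\varepsilon=7$ for $k=4$.

\begin{lemma}\label{lem:det}
The images under $\partial$ of the classes
\[
g_1;\quad g_2;\quad u_2g_1,\ g_3,\ \varphi_\pm;\quad u_2g_2,\ c_3g_1;\quad u_2^2g_1,\ u_2g_3,\ u_2\varphi_\pm,\ c_3g_2;\quad u_2^2g_2
\]
are linearly independent over $\Q(\sqrt{11})[u_1,c_2]$.
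\end{lemma}
\begin{proof}
In a homogeneous relation we may assume that some coefficient is not divisible by $c_2$. Evaluate it at $h=1$, $c_2=0$. This means $6a^2+16a+13=0$ for $k=3$, and $6a^2+20a+21=0$ for $k=4$, so there are fourteen points. At these points define
\[
\mathsf a=\frac{w_3}{u_1},\quad\mathsf b=\frac{4u_2}{u_1^2},\quad\mathsf c=\frac{\psi_3}{w_3u_1^2},\quad\mathsf d_\pm=\frac{\partial\varphi_\pm}{\varepsilon w_3u_1^2},\quad\mathsf e=\frac{c_3}{u_1^3}.
\]
After division by $\varepsilon w_3$ and a power of $u_1$, the relation becomes a linear dependence among the fourteen vectors
\begin{equation}\label{eq:rows}
1,\ \mathsf a,\ \mathsf b,\ \mathsf c,\ \mathsf d_+,\ \mathsf d_-,\ \mathsf{ab},\ \mathsf e,\ \mathsf b^2,\ \mathsf{bc},\ \mathsf{bd}_+,\ \mathsf{bd}_-,\ \mathsf{ae},\ \mathsf{ab}^2.
\end{equation}

We compute their determinant modulo a prime above $113$. There $\rho_+=-13$ and $\rho_-=-38$. The values of $a$ are $-51,-27$ for $k=3$ and $8,-49$ for $k=4$. In the table the points appear in this order. For $k=3$ the extra line runs through $L_{01},L_{02},L_{12},L_{03},L_{13},L_{23}$.
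\[
\footnotesize\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrrrr|rrrrrr|rr}
u_1&54&56&57&27&28&30&20&22&23&10&11&13&-33&-37\\\hline
\mathsf a&-37&41&-41&39&-31&-44&-47&-53&23&19&7&32&18&-13\\
\mathsf b&53&-53&49&4&8&25&-13&16&32&-39&33&-56&55&-53\\
\mathsf c&46&20&20&-42&-33&27&29&-33&-46&3&-19&-35&48&0\\
\mathsf d_+&-47&-54&-4&40&17&43&24&-39&55&12&21&-1&-45&53\\
\mathsf d_-&-32&-18&-16&-39&-23&-43&53&48&23&-26&-3&35&30&25\\
\mathsf e&15&-46&46&7&-29&-21&5&26&-3&40&-18&9&-7&-46
\end{array}
\]
Gaussian elimination on the matrix with rows \eqref{eq:rows} gives these successive pivots:
\[
\footnotesize\setlength{\arraycolsep}{4pt}
\begin{array}{c|rrrrrrrrrrrrrr}
\text{row}&1&11&2&13&3&4&5&6&8&9&7&12&10&14\\
\text{column}&14&11&9&10&6&1&3&5&13&2&4&7&12&8\\
\text{pivot}&1&-1&-1&-1&2&-1&6&4&2&2&-2&-2&-27&-22
\end{array}
\]
The determinant is $11\neq0$ in $\FF_{113}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}\textup{(b)}]
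Write $\mathrm{HS}$ for the Hilbert series by polynomial degree, and compare series coefficientwise. By Lemma~\ref{lem:det}, the image of $\partial$ contains a free module over the polynomial ring in $u_1,c_2$ with Hilbert series
\[
B(q)=\frac{q^6(1+q+4q^2+2q^3+5q^4+q^5)}{(1-q)(1-q^2)}.
\]
The complement $X\setminus Y_2$ has $I_1I_3+I_4$ points. By \eqref{eq:plane} and Lemma~\ref{lem:curves},
\[
I_1I_3+I_4=-q^6(1+q+4q^2+2q^3+5q^4+q^5)\,\Pi_2\,(1-q^4).
\]
Since $\mathrm{HS}(S)=1/((1-q^2)(1-q^3)(1-q^4))$, this says that $\mathrm{HS}(\cH(Y_2))=F_4\,\mathrm{HS}(S)+B$. Proposition~\ref{prop:inj} now gives
\begin{equation}\label{eq:upper}
\mathrm{HS}(\cH^\ev(X))\le\mathrm{HS}(\ker\partial)\le F_4\,\mathrm{HS}(S).
\end{equation}

On the other hand, $F_4\,\mathrm{HS}(S)$ is the Euler characteristic of $\cH(X)$ graded by Hodge weight. The even part is pure by Proposition~\ref{prop:inj}, and the odd part contributes negatively. So $\cH^\odd(X)=0$, and equality holds throughout \eqref{eq:upper}.

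Thus $\cH(X)=\ker\partial$, and $\operatorname{im}\partial$ is the free module above. It has depth two over $S[u_1,u_2]$. Being finite over $S$, it has depth two over $S$ as well, and hence projective dimension one. So $\cH(X)$ is free, and $H^*(X)=\cH(X)\otimes_S\Q$ is even. The Betti numbers are the coefficients of $F_4$, given by \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i)--(iii) are equivalent by Proposition~\ref{prop:equiv}. The cases $p=0$, $p\ge n-1$ and $d=1$ are classical. The case $d=2$ is \cite[Thm.~2.1]{CHM}, and the other cases of (iv) are Theorem~\ref{thm:pure}.

Every triple outside (iv) is reached from one in Theorem~\ref{thm:odd} by the steps $(p,n)\mapsto(p,n+1)$ and $(p,n)\mapsto(p+1,n+1)$. By Corollary~\ref{cor:mono} its Chow variety is not even.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
By Theorem~\ref{thm:pure}(a), the Betti numbers $b_0,b_2,\dots,b_{24}$ of $C_{1,3}(\PP^3)$ are
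\[
1,1,2,2,3,3,5,5,8,8,9,5,4.
\]
Their sum is $56=\binom83$, and the numbers in Theorem~\ref{thm:pure}(b) add up to $126=\binom94$. Both sums agree with the Lawson--Yau formula for the Euler characteristic \cite{LY}.
\end{example}

\begin{example}
For $2\le p\le n-2$, the variety $C_{p,d}(\PP^n)$ is even exactly when $d\le2$. So in these dimensions the degree in the theorem of \cite{CHM} cannot be raised. In particular, for $d\ge3$ none of these varieties has a paving by affine spaces.
\end{example}

\end{document}
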